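\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Un}{\mathrm{U}}
\DeclareMathOperator{\coker}{coker}
\newcommand{\scpr}[1]{\langle #1 \rangle}

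\title{Tautological classes, tori and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational cohomology class $u$ of a group $G$ defines a higher signature of closed manifolds and tautological classes $\kappa_{\cL_k,u}$ of manifold bundles. Ebert asked when the latter vanish for all bundles with odd-dimensional fibres, and Lott asked when the former is invariant under cutting and pasting.

We answer both questions when $G$ is residually torsion-free nilpotent and $u\in H^2(BG;\bQ)$ is a sum of cup products of classes of degree one, and for every $u\in H^2(BG;\bQ)$ when $G$ is virtually nilpotent of class two. The answer is: exactly when $u$ is zero on every $\bZ^2\subset G$. We also prove a vanishing theorem in all even degrees.

Thus vanishing occurs for nilpotent groups, where flat bundles cannot account for it. There it is an arithmetic property: it distinguishes lattices in the same Lie group, and deciding it is equivalent to Hilbert's tenth problem over $\bQ$.
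\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a discrete group, let $u\in H^p(BG;\bQ)$, and let $\cL=\sum_k\cL_k$ be the Hirzebruch class (its normalization will not matter). A closed oriented manifold $M$ with a map $f:M\to BG$ has the higher signature
\[
\sign_u(M,f):=\scpr{\cL(TM)\cup f^*u,[M]}\in\bQ .
\]
The corresponding invariants of a bundle $\pi:E\to X$ of smooth closed oriented manifolds with a map $f:E\to BG$ are the tautological classes
\[
\kappa_{\cL_k,u}(E,f):=\pi_!(\cL_k(T_vE)\cup f^*u)\in H^*(X;\bQ).
\]
We call $u$ a \emph{vanishing class} if all of these are zero whenever the fibres have odd dimension. The class $1$ is a vanishing class \cite{Ebert13}. A nonzero class of odd degree never is, as one sees by taking $X$ to be a point.

Ebert \cite{Ebert24} asked which classes vanish in this sense. He found that the top cohomology class of a closed oriented surface of genus $g\geq 1$ does for $g\geq 2$ and does not for $g=1$, and he describes this dependence on $G$ and $u$ as puzzling. His proof for $g\geq2$ writes $u$ as a characteristic class of a flat $\Un(r,s)$-bundle.

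An older question, raised by Lott \cite[\S 4]{Lott}, is which higher signatures are cut-and-paste invariants. By \cite[Ch.~1]{KKNO}, this asks when $\sign_u$ is zero on all manifolds that fibre over the circle. Here too, the unconditional positive results that we know of come from flat hermitian bundles; see \cite{Lusztig,Neumann,Gromov96} and, for lattices in semisimple groups, \cite{MTW}. The theorems of \cite{LLP,LLK} apply to more classes, but need a hypothesis on the hypersurface along which one cuts.

Both questions have an obvious necessary condition. A torus is a bundle of circles over a circle, so a class of degree two must evaluate to zero on every map $T^2\to BG$. Our main result says that this one test suffices, in all dimensions, for a large family of pairs $(G,u)$.

\begin{thm}\label{thm:tori}
Let $u\in H^2(BG;\bQ)$. Suppose that $G$ has a subgroup $G'$ of finite index such that
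\begin{itemize}
\item[(a)] $G'$ is residually torsion-free nilpotent and $u|_{G'}$ is a sum of cup products of classes of degree one, or
\item[(b)] $G'$ is nilpotent of class at most two.
\end{itemize}
Then the following are equivalent.
\begin{enumerate}
\item $u$ is a vanishing class.
\item $\sign_u$ is a cut-and-paste invariant.
\item $u$ pulls back to zero under every homomorphism $\bZ^2\to G$.
\end{enumerate}
\end{thm}

The residually torsion-free nilpotent groups include orientable surface groups, limit groups, torsion-free nilpotent groups and all subgroups of right-angled Artin groups. So Ebert's dichotomy is a special case, and its cause is that a surface group of genus at least two contains no $\bZ^2$. When there are no tori to worry about, we can treat all even degrees.

\begin{thm}\label{thm:alldegrees}
Let $G$ be residually torsion-free nilpotent, and let $\alpha:G\to\bZ^n$ be a homomorphism under which every abelian subgroup has cyclic image. Then every class $u$ of even degree in $\alpha^*H^*(B\bZ^n;\bQ)$ is a vanishing class, and $\sign_u$ is a cut-and-paste invariant.
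\end{thm}

These results cannot be obtained from flat bundles. Real characteristic classes of flat $\Un(r,s)$-bundles are bounded, so in positive degrees they are zero on amenable groups \cite{Gromov82}. Nilpotent groups, however, turn out to have many vanishing classes. Ebert's class is pulled back from one of them (Example \ref{ex:surface}). Which ones occur is a matter of number theory.

\begin{thm}\label{thm:arithmetic}
\mbox{}
\begin{enumerate}
\item For each $p\geq2$ there are two lattices in the same simply connected nilpotent Lie group with the following properties. For both, the subalgebra of the rational cohomology generated by $H^1$ is nonzero in all degrees up to $p$. For the first lattice, all its elements of even degree are vanishing classes. For the second, none of its nonzero elements of positive degree is.
\item Consider the problem of deciding whether $a\cup b$ is a vanishing class, given a central extension $\bZ^s\to G\to\bZ^n$ and $a,b\in\Hom(\bZ^n,\bZ)$. This problem and Hilbert's tenth problem over $\bQ$ are algorithmically reducible to each other. The same holds for cut-and-paste invariance of $\sign_{a\cup b}$.
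\end{enumerate}
\end{thm}

A negative solution of Hilbert's tenth problem over $\bQ$ is given in the recent preprint \cite{OpenAI}. Granting it, the questions of Ebert and Lott are undecidable already in degree two and for nilpotent groups of class two. None of our proofs uses \cite{OpenAI}.

All of this follows from one general statement. Let $\alpha:G\to A\cong\bZ^n$ be an epimorphism, write $A_\bQ=A\otimes\bQ$, and put
\[
\Theta(\alpha):=\mathrm{span}_\bQ\{\alpha(g)\wedge\alpha(h)\mid g,h\in G,\ gh=hg\}\subset\Lambda^2A_\bQ .
\]
For $f:M\to BG$, let $\ell_p(M,f)\in\Lambda^pA_\bQ=H_p(BA;\bQ)$ be the degree $p$ part of the image of $\cL(TM)\cap[M]$.

\begin{thm}\label{thm:vanishing}
Let $G$ be finitely generated and residually torsion-free nilpotent. Let $M$ be a smooth closed oriented manifold of even dimension which fibres over a closed manifold of odd dimension, and let $f:M\to BG$ be a map. Then $\ell_2(M,f)\in\Theta(\alpha)$. If $\Theta(\alpha)=0$, then $\ell_p(M,f)=0$ for all $p$.
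\end{thm}

This also gives an obstruction to fibring which involves only rational cohomology and needs no assumption on the fundamental group.

\begin{cor}\label{cor:fibring}
If a closed connected oriented $(4k+2)$-manifold $M$ fibres over the circle, then the alternating form $\scpr{\cL_k(TM)\cup a\cup b,[M]}$ on $H^1(M;\bQ)$ is a sum of forms of rank two, each of the shape $\scpr{a\cup b,c}$ with $c\in H_2(M;\bQ)$.
\end{cor}

Theorem \ref{thm:vanishing} is proved in \S\ref{sec:vanishing}. As in Lusztig's thesis \cite{Lusztig}, we read off the $\ell_p$ from an index bundle over the character torus of $A$. The fibration makes the intersection form of $M$ hyperbolic over a division ring containing $\bC G$. This trivializes the index bundle away from a subvariety $V$ of codimension two. We show that the directions in which $V$ leaves the complex torus come from commuting pairs in $G$. Mixed Hodge theory then shows that these directions control the first Chern class.

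The main new tool is a Newton polygon whose slopes are conjugacy classes (\S\ref{subsec:newton}). It may be compared with the polytope homomorphism of \cite{FriedlLueck}, which records only the abelianization. The trailing coefficient modules in \S\ref{subsec:locus} are due to Brookes and Groves \cite{BrookesGroves}, following Bieri and Groves \cite{BieriGroves}. The model for the case $\Theta(\alpha)=0$ is the theorem of McConnell and Pettit \cite{McConnellPettit} that a generic quantum torus has global dimension one.

We do not know whether Theorem \ref{thm:tori} holds for all groups and all classes of degree two, even for nilpotent groups of class three. In higher degrees, abelian subgroups cannot give the full answer, as the product of two closed hyperbolic $3$-manifolds shows.

\section{Proof of the vanishing theorem}\label{sec:vanishing}

Until the end of the proof of Theorem \ref{thm:vanishing}, $G$ is finitely generated and residually torsion-free nilpotent, and $\alpha:G\to A=\bZ^n$ is onto.

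\subsection{Newton polygons over an ordered group}\label{subsec:newton}

The group $G$ admits a total order that is invariant on both sides, and we fix one. The formal series over $G$ with complex coefficients and well-ordered support form the Malcev--Neumann division ring. For $H\leq G$, let $\cD(H)$ be the division subring generated by $\bC H$; its elements are supported on $H$. Put
\[
\cD:=\cD(G),\qquad D:=\cD(\ker\alpha).
\]
Taking the least element of the support is a homomorphism $\nu:\cD^\times\to G$. It satisfies $\nu(r+r')\geq\min(\nu(r),\nu(r'))$, with equality if $\nu(r)\neq\nu(r')$.

For $a\in A$ let $R_a:=Dg=gD$, where $\alpha(g)=a$. For $B\leq A$ put
\[
R(B):=\bigoplus_{a\in B}R_a\subset\cD,\qquad R:=R(A).
\]
We recall some standard facts about such crossed products \cite{Passman}. The ring $R(B)$ is an iterated skew Laurent polynomial ring over $D$. It is a Noetherian domain with division ring of fractions $\cD(\alpha^{-1}B)$. If $B$ is cyclic, it is Euclidean on both sides, and its units are its nonzero homogeneous elements. The set $R(B)\setminus0$ is a two-sided Ore set in $R(B')$ for $B\leq B'$. If $B$ is a direct summand of $A$, then inverting this set in $R$ gives the ring that is built in the same way as $R$ from $G\to A/B$.

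A subgroup $B\leq A$ of rank two is called \emph{toral} if there are commuting $g,h\in G$ such that $\alpha(g),\alpha(h)$ are linearly independent elements of $B$.

\begin{prop}\label{prop:commuting}
Let $B\leq A$ have rank two. If some nonzero left $R(B)$-module is finite-dimensional over $D$, then $B$ is toral.
\end{prop}

To prepare the proof, choose a basis $b,b'$ of $B$. Let $P:=\alpha^{-1}(\bZ b)$, let $\deg:P\to\bZ$ be the coefficient of $b$, and let $S:=R(\bZ b)$.

We use two properties of a two-sided order. For $e>0$, we have $x<y$ if and only if $x^e<y^e$. Also, $(xy)^e$ lies between $x^ey^e$ and $y^ex^e$, as one sees by interchanging adjacent letters.

For $g,g'\in P$ of positive degree, write $g\preceq g'$ if $g^{\deg g'}\leq g'^{\deg g}$. Raising elements to a common degree shows that this is a total preorder. Its equivalence classes $[g]$ are called \emph{slopes}, and they form a totally ordered set $\Xi$. The group $\alpha^{-1}B$ acts on $\Xi$ by conjugation, preserving the order. For $\xi=[g]$ and $h,h'\in P$ define
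\[
h\leq_\xi h'\quad:\Longleftrightarrow\quad (h^{-1}h')^{\deg g}\geq g^{\deg(h^{-1}h')}.
\]
By the first property above, this does not depend on the representative $g$. By the second, it is transitive. So $\leq_\xi$ is a left-invariant total preorder on $P$. The following are immediate from the definition.
\begin{itemize}
\item[(i)] On elements of equal degree, $\leq_\xi$ agrees with $\leq$.
\item[(ii)] Let $\deg h<\deg h'$. Then $h\leq_\xi h'$ if and only if $\xi\leq[h^{-1}h']$, and $h'\leq_\xi h$ if and only if $\xi\geq[h^{-1}h']$.
\item[(iii)] For $c\in P$, we have $hc\leq_\xi h'c$ if and only if $h\leq_{c\xi}h'$.
\item[(iv)] If $h\leq_\xi h'\leq_\xi h$, then $h\xi=h'\xi$. (Either $h=h'$, or $\xi$ is represented by $(h^{-1}h')^{\pm1}$.)
\end{itemize}

Let $0\neq f\in S$ have nonzero homogeneous components $f_i\in R_{ib}$, and put $h_i:=\nu(f_i)$. Call $i$ \emph{$\xi$-minimal} for $f$ if $h_i\leq_\xi h_j$ for all $j$. Let $w_\xi(f)\geq0$ be the difference between the largest and the smallest $\xi$-minimal index. Put $f\xi:=h_i\xi$ for a $\xi$-minimal $i$; this is well-defined by (iv).

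\begin{lem}\label{lem:newton}
The sum
\[
\Phi(f):=\sum_{\xi\in\Xi}w_\xi(f)\cdot P\xi\in\bZ[P\backslash\Xi]
\]
is finite. It is zero only if $f$ is homogeneous, and $\Phi(ff')=\Phi(f)+\Phi(f')$.
\end{lem}

\begin{proof}
Let $i_0$ be the lowest degree occurring in $f$. If $i_s$ is defined and is not the highest degree, let $\xi_{s+1}$ be the least of the slopes $[h_{i_s}^{-1}h_j]$ with $j>i_s$, and let $i_{s+1}$ be the largest $j$ for which it is attained. Induction on $s$, using (ii), shows that $\xi_1<\xi_2<\cdots$, that the extreme $\xi_s$-minimal indices are $i_{s-1}$ and $i_s$, and that $i_s$ is the only $\xi$-minimal index for $\xi_s<\xi<\xi_{s+1}$. Here the first and the last interval are unbounded. This proves the first two claims.

On the closed interval $[\xi_s,\xi_{s+1}]$, the map $\xi\mapsto f\xi$ agrees with the order automorphism $h_{i_s}$. It is therefore a bijection of $\Xi$. It maps each $P$-orbit into itself, so it restricts to a bijection of each orbit. Hence the last claim follows from
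\begin{equation}\label{eqn:product}
w_\xi(ff')=w_{f'\xi}(f)+w_\xi(f').
\end{equation}

To prove \eqref{eqn:product}, let $q$ be $\xi$-minimal for $f'$, let $p$ be $f'\xi$-minimal for $f$, and write $h'_j=\nu(f'_j)$. Left invariance and (iii) give
\[
\nu(f_if'_j)=h_ih'_j\geq_\xi h_ih'_q\geq_\xi h_ph'_q .
\]
The two ends are equivalent exactly when $j$ is $\xi$-minimal for $f'$ and $i$ is $f'\xi$-minimal for $f$. Among these pairs $(i,j)$, the least value of $i+j$ is attained only once, and so is the greatest. By (i), the leading terms of these two products do not cancel in $ff'$. So these two values are the extreme $\xi$-minimal indices for $ff'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:commuting}]
By the Ore condition, $\Phi$ extends to a homomorphism on $\cD(P)^\times$. By means of the Dieudonn\'e determinant it extends to all invertible matrices over $\cD(P)$. It is zero on $\GL_k(S)$, since this group is generated by elementary matrices and by diagonal matrices with homogeneous entries.

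Let $N$ be a module as in the statement. As an $S$-module, $N\cong\bigoplus_{s=1}^kS/Sf^{(s)}$ with $k\geq1$ and inhomogeneous elements $f^{(s)}$. Two injective presentation matrices of a module become equivalent after adding identity blocks. So $\Phi(N):=\sum_s\Phi(f^{(s)})$ depends only on $N$. It is nonzero by Lemma \ref{lem:newton}, all coefficients being nonnegative.

Choose $t\in G$ with $\alpha(t)=b'$. Applying $t$ to the decomposition of $N$ gives a decomposition into the modules $S/Stf^{(s)}t^{-1}$. Hence $t\Phi(N)=\Phi(N)$. So $t$ permutes the finite nonempty support of $\Phi(N)$, and some $h\in Pt^l$ with $l\geq1$ fixes a slope $[g]$. The elements $g$ and $hgh^{-1}$ have the same degree $e>0$ and the same $e$th power. They are therefore equal. Finally, $\alpha(g)=eb$ and $\alpha(h)\in lb'+\bZ b$ are independent.
\end{proof}

Finite-dimensional modules will arise as follows.

\begin{lem}\label{lem:finite}
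Let $b_1,\ldots,b_k$ generate a subgroup $B'$ of finite index in $B\leq A$. Let $N$ be a left $R(B)$-module with finitely many generators, each of which is killed, for every $j$, by a nonzero element of $R(\bZ b_j)$. Then $\dim_DN<\infty$.
\end{lem}

\begin{proof}
By the Ore condition, the $R(\bZ b_j)$-torsion elements form a submodule, which must be all of $N$. So $R(\bZ b_j)W$ is finite-dimensional for each finite-dimensional subspace $W\subset N$. For a suitable such $W$ we have $N=R(B')W=R(\bZ b_k)\cdots R(\bZ b_1)W$.
\end{proof}

\subsection{Finite-dimensional specializations}

We now pass from $\cD$ to complex matrices.

\begin{lem}\label{lem:ultraproduct}
There are an ultrafilter $\omega$ on a set $I$ and representations $\rho_i:G\to\Un(d_i)$, for $i\in I$ and with $d_i\geq1$, such that $(\rho_i)$ extends to a ring homomorphism $\cD\to\prod_\omega\Mat_{d_i}(\bC)$.
\end{lem}

\begin{proof}
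First let $Q$ be a finitely generated torsion-free nilpotent group. We claim that each $0\neq y\in\bC Q$ acts invertibly in some nonzero finite-dimensional unitary representation. We use induction on the Hirsch length, the case $Q=1$ being clear.

Choose a central element $z\neq1$ such that $Q/\scpr{z}$ is torsion-free. There is a root of unity $\zeta$, of order $k$ say, such that $y$ is nonzero in $W:=\bC Q/(z-\zeta)$. This is a twisted group ring of the orderable group $Q/\scpr{z}$, and hence a domain. Let $Q'$ be a torsion-free subgroup of finite index in $Q/\scpr{z^k}$. Then $W$ is a free right $\bC Q'$-module of finite rank. Left multiplication by $y$ is injective, so its matrix $C$ is invertible over the division ring of fractions of $\bC Q'$. Clearing denominators, we get $CC'=y'\cdot1$ with $C'$ a matrix over $\bC Q'$ and $0\neq y'\in\bC Q'$. By induction, $y'$ acts invertibly in a unitary representation $\rho'$ of $Q'$. Then $y$ acts invertibly on $W\otimes_{\bC Q'}\rho'$. This representation is induced from the unitary representation $\zeta\otimes\rho'$ of a subgroup of finite index, which proves the claim.

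By taking products, any finitely many nonzero elements can be made invertible at once. A suitable ultrafilter on the set of finite subsets of $\bC Q\setminus0$, together with the universal property of Ore localization, now gives the lemma for $Q$.

In general, let $Q_j$ be torsion-free nilpotent quotients of $G$ whose kernels decrease to the trivial group. Then $\bC G\to\prod_j\bC Q_j$ induces an embedding of $\cD$ into an ultraproduct of the division rings $\cD(Q_j)$; compare \cite{EizenbudLichtman}. Indeed, the Malcev--Neumann division ring of fractions of an ordered group is its unique Hughes-free one \cite{Hughes}. By \cite[Theorem 1.1 and Corollary 1.4]{JL}, the rank of a matrix over it is the von Neumann rank. By \cite[Theorem 1.5]{JL}, the rank over $\cD$ of a matrix with entries in $\bC G$ is thus the limit of its ranks over the $\cD(Q_j)$. A division ring of fractions is determined by these ranks \cite[Theorem 4.4.1]{Cohn}, and this gives the embedding. The lemma follows, since an ultraproduct of ultraproducts is again an ultraproduct.
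\end{proof}

The image of $\cD$ is closed under taking adjoints, because it is generated from $\bC G$ by ring operations and inversion. So the usual involution $*$ of $\bC G$ extends to $\cD$, and $R_a^*=R_{-a}$.

Let $\cO:=\bC[x^a\mid a\in A]$ be the coordinate ring of $\bT:=\Hom(A,\bC^\times)$. Let $\cD[A]$ be the Laurent polynomial ring over $\cD$ in the same, central, variables. Sending $r\in R_a$ to $rx^a$ defines the first of the homomorphisms
\[
R\longrightarrow\cD[A]\longrightarrow\cS:=\prod_\omega\Mat_{d_i}(\cO).
\]
Both respect the involutions, where $(x^a)^*=x^{-a}$. The next lemma is a variant of a flatness theorem of van den Dries and Schmidt \cite{DriesSchmidt}.

\begin{lem}\label{lem:flat}
$\cS$ is flat as a left and as a right $R$-module.
\end{lem}

\begin{proof}
On either side, $\cD[A]$ is a free $R$-module on a $D$-basis of $\cD$. By symmetry, it remains to show that $J\otimes_{\cD[A]}\cS\to\cS$ is injective for each right ideal $J\subset\cD[A]$.

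Choose a monic Gr\"obner basis $g_1,\ldots,g_s$ of $J\cap\cD[x_1,\ldots,x_n]$. Reducing the S-polynomial of $g_p$ and $g_q$ to zero gives a right relation $\sigma_{pq}$ among the $g_k$. Choose representatives in $\prod_i\Mat_{d_i}(\bC)$ for all coefficients, keeping $0$ and $1$. For $\omega$-almost all $i$, the $\sigma_{pq}$ are then relations over $\Mat_{d_i}(\bC)[x_1,\ldots,x_n]$.

They generate all right relations over this ring, by Schreyer's argument, which needs only that the $g_k$ are monic. Namely, in a nonzero relation $\sum g_kc_k=0$, the largest monomial of the products $g_kc_k$ occurs for at least two indices $p,q$. Subtracting a right multiple of $\sigma_{pq}$ removes it from the $p$th product, and outside the $q$th product it introduces only smaller monomials. This process terminates. Hence the $\sigma_{pq}$ also generate all relations over $\Mat_{d_i}(\cO)$, and so over $\cS$. This is the required injectivity.
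\end{proof}

For a matrix $Y$ over $R$, let $(Y_i)$ represent its image over $\cS$. We view $Y_i$ as a matrix over $\cO$ with blocks of size $d_i$. We choose it so that $x^a$ occurs in a block only if the corresponding entry of $Y$ has a nonzero component in $R_a$; the coefficient of $x^a$ is then invertible for almost all $i$. Here and below, ``almost all'' refers to $\omega$. Any identity between matrices over $R$ remains true for almost all $i$. By Lemma \ref{lem:flat}, so does the exactness of a sequence $R^p\to R^q\to R^r$ of left or of right modules.

\subsection{The degeneracy locus}\label{subsec:locus}

Let $V\subset\bT$ be Zariski closed. By a \emph{valuation on $V$} we mean a valuation $v$ of the function field of an irreducible component of $V$, of any rank, which is trivial on $\bC$. It determines a direct summand
\[
B_v:=\{a\in A\mid v(x^a)=0\}
\]
of $A$, and a total order on $A/B_v$.

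\begin{prop}\label{prop:locus}
Let $Y$ be a matrix over $R$ such that the right module $F:=\coker Y$ is torsion-free. Let $V_i\subset\bT$ be the locus where the rank of $Y_i$ is smaller than its generic rank. The following hold for almost all $i$.
\begin{enumerate}
\item $V_i$ is empty or has codimension at least two.
\item If $v$ is a valuation on $V_i$ and $B_v$ has rank two, then $B_v$ is toral.
\item If $\Theta(\alpha)=0$, then $V_i$ is empty.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $n\geq1$. Extend $Y$ to a resolution of $F$ by finitely generated free modules, and consider the left module
\[
N:=\bigoplus_{q=1}^n\Ext^q_R(F,R).
\]
Choose generators for the cocycles of degrees $1,\ldots,n$ in the dual complex. Their classes $e_1,\ldots,e_s$ give a presentation $N=R^s/U$.

For almost all $i$, the specialized resolution is exact in degrees $1,\ldots,n$. It therefore computes $N_i:=\bigoplus_{q=1}^n\Ext^q_\cO(\coker Y_i,\cO)$. Since $\cO$ is regular of dimension $n$, the support of $N_i$ is the locus where $\coker Y_i$ is not locally free, which is $V_i$. By flatness on the other side, the chosen cocycles specialize to generators of the cocycles, and so give a surjection $\cO^{sd_i}\to N_i$. Each element of $U$ specializes to relations for almost all $i$. We conclude:
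\begin{equation}\label{eqn:determinant}
\parbox{0.82\textwidth}{if $C$ is an $s\times s$ matrix with rows in $U$, then $\det C_i$ vanishes on $V_i$ for almost all $i$.}
\end{equation}
We shall apply this to finitely many matrices $C$.

(1) Let $A_j\subset A$ be the kernel of the $j$th coordinate. Inverting $R(A_j)\setminus0$ turns $R$ into a principal ideal domain. It thus makes $F$ free and kills $N$. So there are nonzero $r_{jl}\in R(A_j)$ with $r_{jl}e_l=0$. Put $C^j:=\mathrm{diag}(r_{j1},\ldots,r_{js})$. For almost all $i$, the coefficients occurring in the specializations of the $r_{jl}$ are invertible. Looking at lowest terms for a total order on $A$, we see that $\det C^j_i$ is a nonzero Laurent polynomial. It does not involve the $j$th variable. These $n$ polynomials have no common irreducible factor, and (1) follows from \eqref{eqn:determinant}.

(2) Let $\Delta\subset A\setminus0$ be the finite set of differences of two distinct degrees that occur in the same $r_{jl}$. Let $v$ be a valuation on $V_i$. If $B_v\cap\Delta\cap A_j$ were empty for some $j$, then $\det C_i^j$ would have exactly one term of least valuation, contradicting \eqref{eqn:determinant}. As $\bigcap_jA_j=0$, it follows that $B_v$ contains two independent elements of $\Delta$. So if $B_v$ has rank two, it belongs to a finite list of direct summands that does not depend on $i$. It suffices to exclude, for almost all $i$, one given summand $B$ of rank two that is not toral.

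Fix a total order on the group $A/B$. Let $R_{\geq}$ and $R_>$ be the sums of those $R_a$ for which the image of $a$ is nonnegative, respectively positive. The trailing coefficient module
\[
N':=R_\geq^s\big/\big((U\cap R_\geq^s)+R_>^s\big)
\]
is generated over $R_\geq/R_>=R(B)$ by the standard basis vectors. Multiply $r_{jl}$ on the left by a homogeneous unit of $R(A_j)$ so that it lies in $R_\geq\setminus R_>$. Its class is then a nonzero element of $R(B\cap A_j)$ which kills the $l$th generator of $N'$. Choose two coordinates $j,j'$ that are independent on $B$. The groups $B\cap A_j$ and $B\cap A_{j'}$ are cyclic and generate a subgroup of finite index in $B$. So $\dim_DN'<\infty$ by Lemma \ref{lem:finite}, and $N'=0$ by Proposition \ref{prop:commuting}.

This means that there is a matrix $C=1+\varepsilon$ with rows in $U$, where $\varepsilon$ has entries in $R_>$. The same $C$ works for every order that makes the finitely many degrees occurring in $\varepsilon$ positive. The orders on $A/B$ form a closed subspace of the compact space $\{\pm\}^{(A/B)\setminus0}$. Hence finitely many matrices $C$ suffice for all orders, and \eqref{eqn:determinant} holds for all of them for almost all $i$. For such $i$, suppose that $B_v=B$, and take the matrix $C$ belonging to the order defined by $v$. Then $v(\det C_i-1)>0$. This contradicts \eqref{eqn:determinant}.

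(3) By \eqref{eqn:determinant} with $C=1$, it suffices to show that $N=0$. Suppose not. Among the subgroups of $A$ spanned by standard basis vectors, choose a maximal one, $A'$, such that $N$ is not a torsion $R(A')$-module. By the proof of (1), $A/A'$ has rank at least two. Inverting $R(A')\setminus0$ gives a nonzero finitely generated module over the ring built from $G\to A/A'$. By maximality and Lemma \ref{lem:finite}, it is finite-dimensional over $\cD(\alpha^{-1}A')$. Proposition \ref{prop:commuting}, applied to $G\to A/A'$, gives two commuting elements of $G$ with independent images in $A/A'$. So $\Theta(\alpha)\neq0$.
\end{proof}

The next lemma converts information on valuations into information on cohomology. This use of the top weight is familiar from tropical geometry; see \cite{Hacking}.

\begin{lem}\label{lem:hodge}
Let $V\subset\bT$ be Zariski closed of dimension at most $k$, and let $\Omega\in\Lambda^kA_\bQ=H^k(\bT;\bQ)$. Suppose that $\Omega$ maps to zero in $\Lambda^k(A/B_v)_\bQ$ for every valuation $v$ on $V$ for which $A/B_v$ has rank $k$. Then $\Omega$ restricts to zero in $H^k(V;\bQ)$.
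\end{lem}

\begin{proof}
We use Deligne's mixed Hodge structures \cite{Deligne}. The weights on $H^q$ of a variety are at most $2q$, the group $H^k(\bT)$ is pure of weight $2k$, and morphisms are strict for the weight filtration. So it is enough to show that $\Omega$ maps to zero in $\mathrm{gr}^W_{2k}H^k(V)$.

Let $\tilde V\to V$ be a resolution of the $k$-dimensional components. It is an isomorphism outside a closed set $Z\subset V$ of dimension less than $k$. Let $\tilde Z$ be the preimage of $Z$. In the exact sequence
\[
H^{k-1}(\tilde Z)\to H^k(V)\to H^k(\tilde V)\oplus H^k(Z),
\]
the first group has weights at most $2k-2$, and $H^k(Z)=0$ because $Z$ is affine. So it is enough to show that $\Omega$ maps to zero in $\mathrm{gr}^W_{2k}H^k(\tilde V)$.

Compactify $\tilde V$ by a divisor with simple normal crossings. Up to a constant factor, $\Omega$ is represented by the logarithmic form obtained by substituting $d\log x^a$ for each $a\in A$. The class of such a form has weight less than $2k$ if its $k$-fold residues vanish at all points where $k$ boundary components meet. At such a point, let $z_1,\ldots,z_k$ be local equations of these components. Then $x^a$ is a unit times $z^{v(a)}$, for a homomorphism $v:A\to\bZ^k$, and the residue is $(\Lambda^kv)(\Omega)$. This is zero if $v$ has rank less than $k$. Otherwise it is zero by hypothesis, because $v$ comes from the valuation that sends a power series in $z_1,\ldots,z_k$ to its lexicographically least exponent.
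\end{proof}

\subsection{The index bundle}

Let $M$ be a closed oriented $2m$-manifold with a map $f:M\to BG$. Since $2$ is invertible in $\bC G$, algebraic surgery represents the Mishchenko--Ranicki symmetric signature of $(M,f)$ by a nonsingular $(-1)^m$-hermitian form on a finitely generated free $\bC G$-module \cite{Ranicki}. We multiply all skew-hermitian forms by $\sqrt{-1}$, and so obtain an invertible matrix $\phi=\phi^*$ over $\bC G$. We need two standard properties of it.

\begin{itemize}
\item[(S1)] Over the division ring $\cD$, the form $\phi$ is Witt equivalent to the intersection form on $H_m(M;\cD)$ \cite{Ranicki}.
\item[(S2)] Let $\rho:G\to\Un(d)$ with $d\geq1$, and let $\hat A:=\Hom(A,S^1)\subset\bT$. Let $W_\pm\to\hat A$ be the positive and negative spectral bundles of the hermitian matrices $(\rho\otimes\chi)(\phi)$, $\chi\in\hat A$. Then
\[
\ch_j(W_+-W_-)\in H^{2j}(\hat A;\bQ)=\Lambda^{2j}A_\bQ
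\]
is $\ell_{2j}(M,f)$ times a nonzero rational number.
\end{itemize}
For (S2), recall that $W_+-W_-$ is, up to sign, the index of the family of signature operators on $M$ twisted by $\rho\otimes\chi$; see \cite{Lusztig,HigsonRoe}. The formula is Lusztig's computation with the family index theorem. The flat unitary bundle $\rho$ contributes only the factor $d$.

The fibration enters through the following variant of the argument of Chern, Hirzebruch and Serre \cite{CHS}.

\begin{lem}\label{lem:lagrangian}
If $M$ fibres over a closed manifold $X$ of dimension $2b+1$, then $\phi$ is hyperbolic over $\cD$.
\end{lem}

\begin{proof}
Cut $X$ into $X_-$ and $X_+$ at the level $b+\frac12$ of a self-indexing Morse function. Each $X_\pm$ is homotopy equivalent to a complex of dimension at most $b$, and the pairs $(X,X_\pm)$ are $b$-connected. So each of the two inclusions is homotopic to a map into the other half. By homotopy lifting, the same is true of the preimages $M_\pm\subset M$. Hence the images $L_\pm$ of $H_m(M_\pm;\cD)$ in $H_m(M;\cD)$ are equal. On the other hand, $L_+$ is the kernel of
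\[
H_m(M;\cD)\to H_m(M,M_+;\cD)\cong H^m(M_-;\cD),
\]
and this kernel is $L_-^\perp$. So the intersection form has a Lagrangian. The claim follows from (S1) and Witt's cancellation theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
By Lemma \ref{lem:lagrangian}, $\phi$ has even size $2r$ and has a Lagrangian $L\subset\cD^{2r}$. Let $Y$ be a matrix whose columns generate the right $R$-module $L\cap R^{2r}$. Its cokernel embeds in $\cD^{2r}/L$ and so is torsion-free. We have $Y^*\phi Y=0$. Since $Y$ has rank $r$ over $\cD$, there are matrices $Z,Z'$ over $\cD$ with $ZYZ'=1_r$.

Fix an index $i$ for which the conclusions of Proposition \ref{prop:locus} hold and for which both identities specialize. The second identity shows that $Y_i$ has rank at least $rd_i$ at the point $1\in\bT$. So it has constant rank at least $rd_i$ outside $V:=V_i$. The first identity shows that, for $\chi\in\hat A$, the image of $Y_i(\chi)$ is isotropic for the nondegenerate form $(\rho_i\otimes\chi)(\phi)$ of size $2rd_i$. Over $\hat A\setminus V$, these images therefore form a bundle of Lagrangians. It projects isomorphically onto both of the bundles $W_\pm$ associated with $\rho_i$. Thus
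\begin{equation}\label{eqn:trivial}
W_+\cong W_-\quad\text{over }\hat A\setminus V.
\end{equation}

If $\Theta(\alpha)=0$, then $V$ is empty, and (S2) gives $\ell_p(M,f)=0$ for all even $p$. For odd $p$ this holds for degree reasons.

Otherwise $n\geq2$. Let $\Omega\in\Lambda^{n-2}A_\bQ$ satisfy $\Omega\wedge\Theta(\alpha)=0$. If $B$ is a toral direct summand, then $\Omega\wedge\Lambda^2B=0$, which says that $\Omega$ maps to zero in $\Lambda^{n-2}(A/B)_\bQ$. By Proposition \ref{prop:locus} and Lemma \ref{lem:hodge}, $\Omega$ vanishes on $V$. The compact semialgebraic set $V\cap\hat A$ is a deformation retract of an open neighbourhood in $\hat A$, so $\Omega$ vanishes on this neighbourhood. Together with \eqref{eqn:trivial}, this gives
\[
\Omega\cup\ch_1(W_+-W_-)=0\in H^n(\hat A;\bQ).
\]
By (S2), $\Omega\wedge\ell_2(M,f)=0$. The pairing between $\Lambda^{n-2}A_\bQ$ and $\Lambda^2A_\bQ$ is perfect, so $\ell_2(M,f)\in\Theta(\alpha)$.
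\end{proof}

\begin{rem}
The proof uses only that $\phi$ is hyperbolic over $\cD$. So the conclusions of Theorem \ref{thm:vanishing} also hold if $H_m(M;\cD)=0$, that is, if the middle $L^2$-Betti number of the $G$-cover of $M$ is zero.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:tori} in case (a), and of Theorem \ref{thm:alldegrees}]
For any group $G$ and any class $u$ of even degree, consider the condition
\begin{equation}\label{eqn:condition}
\parbox{0.82\textwidth}{$\sign_u(M,f)=0$ whenever $M$ fibres over a closed manifold of odd dimension.}
\end{equation}
It implies cut-and-paste invariance by \cite[Ch.~1]{KKNO}. It also implies that $u$ is a vanishing class. Indeed, if the fibres of $E\to X$ have odd dimension, then $\kappa_{\cL_k,u}(E,f)$ has odd degree. Rational homology is spanned by stably framed closed manifolds. So it suffices to evaluate this class when $X$ is such a manifold, of odd dimension, and then we may take the bundle to be smooth. In this case $\cL(TE)=\cL(T_vE)$, and hence $\scpr{\kappa_{\cL_k,u}(E,f),[X]}=\pm\sign_u(E,f)$.

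To verify \eqref{eqn:condition}, we may assume that $M$ is connected and of even dimension. We may replace $G$ by a subgroup of finite index, because a finite cover of $M$ fibres over the same base and multiplies $\sign_u$ by its degree. We may also replace $G$ by the image of $\pi_1(M)$, which is finitely generated. The hypotheses of both theorems pass to these subgroups.

In the situation of Theorem \ref{thm:alldegrees}, let $A$ be the image of $\alpha$. Then $\Theta(\alpha)=0$, and Theorem \ref{thm:vanishing} gives \eqref{eqn:condition}.

In the situation of Theorem \ref{thm:tori} (a), we now have $u=\alpha^*\bar u$, where $A$ is the abelianization of $G$ modulo torsion. Condition (3) says that $\bar u$ vanishes on $\Theta(\alpha)$. By Theorem \ref{thm:vanishing}, it implies $\sign_u(M,f)=\scpr{\bar u,\ell_2(M,f)}=0$. So (3) implies (1) and (2).

Conversely, if (3) fails, there is a map $f:T^2\to BG$ with $\sign_u(T^2,f)\neq0$. The bundle $T^2\to S^1$ then violates both (1) and (2). This direction holds for every group.
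\end{proof}

\section{The case of nilpotent groups}

\begin{proof}[Proof of Theorem \ref{thm:tori} in case (b)]
It remains to deduce \eqref{eqn:condition} from (3). By the reductions just made, we may assume that $G$ is finitely generated, torsion-free and nilpotent of class at most two. Let $Z$ be its centre, so that $G/Z$ is free abelian. In Ganea's exact sequence \cite{Ganea}
\[
Z\otimes H_1(BG)\to H_2(BG)\to H_2(B(G/Z)),
\]
the first map sends $z\otimes g$ to the class of the torus defined by the commuting pair $(z,g)$. By (3), $u$ vanishes on its image. So $u$ is pulled back from $G/Z$, and is therefore a sum of cup products of classes of degree one. Now case (a) applies.
\end{proof}

We write $\gamma_j$ for the terms of the lower central series, with $\gamma_2$ the commutator subgroup.

\begin{ex}\label{ex:surface}
Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, with standard generators $x_j,y_j$ of $\pi_1(\Sigma)$, and let $G:=\pi_1(\Sigma)/\gamma_3$. If two elements of $G$ commute, then the exterior product of their homology classes is a multiple of $\sum_jx_j\wedge y_j$. This bivector has rank $2g>2$, so the product is zero. Hence the cup product $u\in H^2(BG;\bQ)$ of the classes dual to $x_1$ and $y_1$ is a vanishing class. Its pullback to $\Sigma$ is the class studied in \cite{Ebert24}.

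Raising all generators to the $k$th power defines an endomorphism of $G$ which multiplies $u$ by $k^2$. So $\sign_u(\Sigma,f)$ is unbounded as $f$ varies. In contrast with the twisted signatures used in \cite{Gromov96,MTW}, this cut-and-paste invariant cannot be bounded in terms of the number of handles.
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor:fibring}]
Apply Theorem \ref{thm:vanishing} with $G$ the quotient of $\pi_1(M)/\gamma_3$ by its torsion subgroup, and with $A_\bQ=H_1(M;\bQ)$. The form in question is $\ell_2$. It is therefore a linear combination of decomposable elements of the kernel of the commutator map $\Lambda^2A_\bQ\to(\gamma_2/\gamma_3)\otimes\bQ$. By the five-term exact sequence, this kernel is the image of $H_2(M;\bQ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic} (1)]
For a commutative ring $\mathfrak o$ with an automorphism $\sigma$, let $G(\mathfrak o)$ be the set $\mathfrak o\times\mathfrak o$ with the product
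\[
(x,z)(y,w):=(x+y,\ z+w+x\sigma(y)).
\]
Put $n=2p$, and let $\sigma$ act on $\bZ^n$ and $\bR^n$ by shifting the coordinates cyclically. Let $\mathfrak o$ be the ring of integers of a totally real cyclic number field of degree $n$, with $\sigma$ a generator of the Galois group. Such a field is contained in the $l$th cyclotomic field for any prime $l\equiv1\pmod{2n}$. We have $\mathfrak o\otimes\bR\cong\bR^n$ compatibly with $\sigma$. So $G(\mathfrak o)$ and $G(\bZ^n)$ are both lattices in $G(\bR^n)$.

The first cohomology of $G(\bZ^n)$ has as a basis the coordinates $a_j$, $j\in\bZ/n$, of the first factor. The group law shows that $a_j\cup a_{j+1}=0$. Hence the subalgebra generated by $H^1$ is spanned by the products $a_J$, where $J\subset\bZ/n$ contains no two adjacent indices. The standard generators indexed by such a set $J$ commute, and the resulting tori are dual to the $a_J$. So this subalgebra is nonzero in all degrees up to $p$, and each of its nonzero homogeneous elements is nonzero on a torus. A torus of positive dimension is a circle bundle, so no such element of positive degree is a vanishing class.

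By Nomizu's theorem \cite{Nomizu}, the two lattices have isomorphic real cohomology rings. So the subalgebra is nonzero in the same degrees for $G(\mathfrak o)$, and it is pulled back along the projection $\alpha:G(\mathfrak o)\to\mathfrak o$ to the first factor. If $(x,z)$ and $(y,w)$ commute and $y\neq0$, then $\sigma(x/y)=x/y$, so $x/y\in\bQ$. Hence Theorem \ref{thm:alldegrees} applies to $\alpha$.
\end{proof}

\section{Reduction to rational points}

\begin{proof}[Proof of Theorem \ref{thm:arithmetic} (2)]
The commutator map of a central extension $\bZ^s\to G\to\bZ^n$ is a list of alternating integral forms $\beta_1,\ldots,\beta_s$ on $\bZ^n$, and every such list occurs. By Theorem \ref{thm:tori}, each of the two properties in question holds for $a\cup b$ if and only if the system
\begin{equation}\label{eqn:system}
\beta_1(x,y)=\cdots=\beta_s(x,y)=0,\qquad (a\wedge b)(x,y)=1
\end{equation}
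has no solution $x,y\in\bQ^n$. This gives one reduction.

Conversely, by introducing new unknowns for monomials, we can rewrite any polynomial equation over $\bQ$ as a system
\begin{equation}\label{eqn:quadrics}
\sum_{p,q=0}^rc^{(l)}_{pq}t_pt_q=0\quad(1\leq l\leq k),\qquad t_0=1,
\end{equation}
with integer coefficients. Let $a_0,\ldots,a_r,b_0,\ldots,b_r$ be the coordinates of $\bZ^{2r+2}$. Put $a=a_0$ and $b=b_0$, and take for the $\beta_j$ the forms
\[
a_0\wedge a_p,\qquad b_0\wedge b_p,\qquad a_p\wedge b_0-a_0\wedge b_p\qquad(1\leq p\leq r)
\]
together with
\[
\sum_{p,q=0}^rc^{(l)}_{pq}\,a_p\wedge b_q\qquad(1\leq l\leq k).
\]
After a change of basis in the plane that it spans, a solution of \eqref{eqn:system} satisfies $a_0(x)=b_0(y)=1$ and $a_0(y)=b_0(x)=0$. For such a pair, the first three families of forms vanish exactly when $a_p(y)=b_p(x)=0$ and $a_p(x)=b_p(y)$ for all $p$. With $t_p:=a_p(x)$ we then have $(a_p\wedge b_q)(x,y)=t_pt_q$, so the last family gives the equations \eqref{eqn:quadrics}. Thus \eqref{eqn:system} has a rational solution if and only if \eqref{eqn:quadrics} does.
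\end{proof}

\end{document}
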